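# Optimal Convex Reductions for Capacitated Spatiotemporal Matching with Arbitrary Demand Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many variables a convex program needs in order to assign heterogeneous demand to $n$ capacitated stations and to service times. Fu and Hu (2026) reduce this problem to $nm$ variables when there are $m$ demand types. We allow infinitely many types and ask for the best accuracy at each size. For every single-crossing temporal cost, we construct an $nm$-variable program whose worst-case error in social welfare is at most $\gamma_m/2$, where $\gamma_m$ is an explicit quantity built from cross differences of the cost. Under a nondegeneracy condition, every convex program of that size whose objective is affine in demand and capacity has error at least $\gamma_m/4$. Both constants are sharp. We also find the exact optimal error for linear sensitivities and for two-piece linear costs, its exact asymptotic constant for smooth single-crossing costs, and the least size of an exact reduction. The resulting matchings are implemented by individually rational, approximately envy-free prices.

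## 1. Introduction

Service planners rarely face a short list of customer types. In a vaccination campaign, the cost of delay varies continuously with age and health. In an electric-vehicle fleet, each vehicle has its own battery level and preferred charging time. The planner must still decide where and when to serve each request, using a model small enough to solve.

Fu and Hu (2026) formulate this decision as an optimal transport (OT) problem. Their main result (their Theorem 2) states that, with $n$ stations and $m$ demand types, the optimal welfare is the value of a convex program in $nm$ variables. To use it on a richer population, one first pools the types into classes, as their Toronto study does with four age groups. This leaves open whether pooling is a good use of $nm$ variables, and what the best use is. We answer these questions as follows.

*Methodology.* Let $E_N$ be the least worst-case error of an $N$-variable convex reduction (Definition 1), and let $m=\lfloor N/n\rfloor$. For every single-crossing cost, Theorem 1 gives
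$$\tfrac14\gamma_m\le E_N\le\tfrac12\gamma_m$$
once $\gamma_m$ is below a threshold set by the reward and the station spacing. The upper bound needs no threshold and is zero when there are at most $m$ types. The bounds hold for each individual cost, without smoothness, and neither constant can be improved. For smooth costs, Theorem 2 determines $\lim N^2E_N$.

*Implementation.* Our program offers $m$ service options per station and lets agents choose among them. Its solution gives a feasible matching and posted prices, and one number bounds both the welfare loss and the envy.

*Managerial insights.* For linear sensitivities, pooling into $m$ fixed classes has at least $2m$ times the optimal worst-case error. The dimension of the type space does not slow convergence: the error is $O(m^{-2})$ for smooth costs and $O(m^{-1})$ for Lipschitz costs. These orders cannot be improved even if capacity is constant and known in advance.

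**Organization of the paper.** Section 2 discusses earlier work. Section 3 states the model and two bounds valid for every cost. Section 4 contains the main theorem, Section 5 treats specific cost families, and Section 6 concludes. The E-Companion contains the proofs.

**Notation.** We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. A function of $(t,\alpha)$ is *separable* if it is a function of $t$ plus a function of $\alpha$.

## 2. Literature Review

Three lines of work bear on our results: finite approximations of OT, coarse matching, and min-plus matrix rank.

Apart from Fu and Hu (2026), the closest work is Wolansky (2015). He routes transport through $m$ intermediate points, derives an $m$-variable dual, and obtains errors of order $m^{-2/d}$ for power costs in $\mathbb R^d$. He interprets the dual as a hedonic market in the sense of Chiappori et al. (2010). Our Proposition 1 adapts his duality. Our contributions are a near-optimal choice of the intermediate objects for every single-crossing cost, and lower bounds against all convex reductions. Moment relaxations form another family of finite programs (Alfonsi et al. 2021, De Pascale et al. 2026). Their duals are covered by our lower bounds, which count dimensions in the spirit of width theory (Pinkus 1985).

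Wilson (1989), McAfee (2002), and Shao (2016) study the efficiency of using a few priority or matching classes, including losses of order $m^{-2}$ with $m$ classes. Their classes are adapted to a given population. Our program is fixed before demand and capacity are specified, and each station's clientele is endogenous.

In the language of Develin et al. (2005), our upper and lower bounds use quantitative versions of the Barvinok rank and the tropical rank. Single-crossing matrices are Monge matrices, whose tropical theory is developed by Gaubert and Niv (2018). At zero error, our proof shows that the two ranks agree on Monge matrices; we claim no priority for that special case. Gaubert et al. (2011) give asymptotic errors for max-plus approximation of a single smooth function by quadratics.

## 3. Matching as a Convex Program

### 3.1. Problem Setting

The location space $\mathcal X$ and type space $\mathcal A$ are compact metric spaces, and the horizon $\mathcal T$ is a compact interval of length $T>0$. Stations are located at $y_1,\dots,y_n\in\mathcal X$. Serving a type-$\alpha$ agent from $x$ at station $i$ and time $t$ yields $r-\delta(x,y_i)-\ell(t,\alpha)$, where $r>0$. The costs $\delta$ and $\ell$ are nonnegative and jointly continuous, and $\delta(y_i,y_i)=0$.

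An *instance* $I=(\mu,c_1,\dots,c_n)$ consists of a demand measure $\mu$ on $\mathcal X\times\mathcal A$ and finite capacity measures $c_i$ on $\mathcal T$. We normalize total demand to be at most $1$. The optimal welfare is
$$W(I)=\sup_{\pi\ge0}\ \sum_{i=1}^n\int\big(r-\delta(x,y_i)-\ell(t,\alpha)\big)\,d\pi_i, \tag{STM}$$
where the $(x,\alpha)$-marginal of $\sum_i\pi_i$ is at most $\mu$ and the $t$-marginal of $\pi_i$ is at most $c_i$.

For $\mathcal A=[m]$ and data with densities, Fu and Hu (2026, Theorem 2) prove that $W(I)$ equals
$$\inf_{\eta\in\mathbb R^{n\times m}}\ \sum_i\int\Big(\max_j[\eta_{ij}-\ell(t,j)]\Big)^+dc_i+\int\Big(\max_i[r-\delta(x,y_i)-\eta_{i\alpha}]\Big)^+d\mu. \tag{STB-D}$$
We compare all programs of this general form.

**Definition 1 (Convex Reduction).** An *$N$-variable convex reduction* is a program
$$V(I)=\inf_{z\in Z}\Big\{F_0(z)+\int F(z;x,\alpha)\,d\mu+\sum_i\int G_i(z;t)\,dc_i\Big\}.$$
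Here $Z\subseteq\mathbb R^N$ is nonempty and convex. The real-valued functions $F_0,F,G_i$ are convex in $z$ and, for each $z$, bounded and Borel in their other arguments. These objects may depend in any way on $r,\delta,\ell$ and the stations, but not on $I$. The *error* is $\sup_I|V(I)-W(I)|$, and the reduction is *exact* if this is zero. We write $E_N$ for the infimum of the error over all $N$-variable reductions.

The definition covers (STB-D) with pooled types, its softmax smoothing, and the restriction of prices to any fixed finite-dimensional space.

### 3.2. An Archetype Perspective

**Definition 2 (Archetypes).** An *archetype* is a pair $(a,g)$ of continuous functions with $a(\alpha)+g(t)\ge\ell(t,\alpha)$ everywhere. The *gap* of archetypes $(a_j,g_j)_{j\in[m]}$ is
$$\max_{t,\alpha}\Big\{\min_j[a_j(\alpha)+g_j(t)]-\ell(t,\alpha)\Big\}.$$

One can view $g_j$ as the cost curve of a fictitious type, and $a_j(\alpha)$ as the extra cost to type $\alpha$ of being scheduled as that type. Letting each agent choose a station and an archetype gives
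$$\min_{\eta\in\mathbb R^{n\times m}}\ \sum_i\int\Big(\max_j[\eta_{ij}-g_j(t)]\Big)^+dc_i+\int\Big(\max_{i,j}[r-\delta(x,y_i)-a_j(\alpha)-\eta_{ij}]\Big)^+d\mu. \tag{STA}$$

**Proposition 1.** *Fix $m$ archetypes with gap $\varepsilon$. For every instance, (STA) has a minimizer $\eta^*$, and its value $V$ satisfies $W-\varepsilon\le V\le W$. There is a feasible plan of welfare at least $V$ that is individually rational under the prices*
$$p_i(t)=\big(\max_j[\eta^*_{ij}-g_j(t)]\big)^+,$$
*and in which no agent gains more than $\varepsilon$ by choosing another station or time. Adding $\varepsilon/2$ to the objective shows that $E_{nm}\le\varepsilon/2$.*

This contains the finite-type theorem. For $\mathcal A=[m]$, take $g_j=\ell(\cdot,j)$, $a_j(j)=0$, and $a_j(\alpha)=r+\max\ell$ for $\alpha\ne j$. The gap is zero. Both (STA) and (STB-D) may be restricted to $\eta\ge0$, where their objectives coincide.

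### 3.3. A Lower Bound for All Reductions

Let $\lambda_K$ be the supremum of all $\lambda$ for which there are points $(t_k,\alpha_k)$ and numbers $p_k$, $k\in[K]$, with
$$\ell(t_l,\alpha_k)+p_l\ \ge\ \ell(t_k,\alpha_k)+p_k+\lambda\qquad\text{for all }l\ne k. \tag{1}$$
Thus each of $K$ types prefers its own priced time by a margin $\lambda$. In particular, $\lambda_1=\infty$. Put
$$\Delta=\min\Big\{r-\max\ell,\ \ 2\min_{i\ne i'}\delta(y_i,y_{i'})\Big\},$$
omitting the second term if $n=1$.

**Proposition 2.** *For every continuous cost and all $N<nK$, we have $E_N\ge\frac14\min\{2\lambda_K,\Delta\}$.*

The condition $\Delta>0$ says that travel between stations is costly and that the reward exceeds every temporal cost. Demand may still go unserved because of distance or capacity. If $r\le\max\ell$, the proposition can be applied to any smaller horizon and type space on which $\ell<r$. It also holds when accuracy is required only on instances with densities (Section EC.3).

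## 4. Arbitrary Demand Types

For $P=(t,\alpha)$ and $P'=(t',\alpha')$, define the cross difference
$$\kappa(P,P')=\ell(t,\alpha')+\ell(t',\alpha)-\ell(t,\alpha)-\ell(t',\alpha').$$
It is the cost of swapping the two appointments.

**Assumption 1 (Single Crossing).** *There are total preorders on $\mathcal T$ and $\mathcal A$ such that $\kappa(P,P')\ge0$ whenever $P\preceq P'$ in both coordinates.*

The assumption covers the following costs of Fu and Hu (2026):

- Heterogeneous preferred times, $\ell=\hat\ell(t-\tau_\alpha)$ with $\hat\ell$ convex. Order by $t$ and by $\tau_\alpha$.
- Linear sensitivities, $\ell=\alpha\psi(t)$. Order by $\psi(t)$ and by decreasing $\alpha$. This includes their Hotelling and vaccination models.
- General heterogeneous sensitivities, on either side of the ideal time $0$. Order by $|t|$ and by decreasing $\alpha$.

Define
$$\gamma_m=\sup_{P_0\preceq P_1\preceq\cdots\preceq P_m}\ \min_{k\in[m]}\kappa(P_{k-1},P_k).$$

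**Theorem 1.** *Let Assumption 1 hold, let $m\ge1$, and let $nm\le N<n(m+1)$.*

*(a) There are $m$ archetypes with gap at most $\gamma_m$.*

*(b) The optimal error satisfies*
$$\tfrac14\min\{\gamma_m,\Delta\}\ \le\ E_N\ \le\ \tfrac12\gamma_m .$$

*(c) Neither constant in (b) can be improved, even among models with $\gamma_m\le\Delta$.*

We have $\gamma_m=0$ if there are at most $m$ types, and $\gamma_m\to0$ for every type space (Section EC.4). So when $\Delta>0$, the minimum in (b) equals $\gamma_m$ for all large $m$.

For general sensitivities on a two-sided horizon, let $\bar\gamma_m$ be the larger of the two one-sided values. Apply (a) on each side and extend each archetype by $g_j(t)=\max_\alpha[\ell(t,\alpha)-a_j(\alpha)]$. This gives $E_{2nm}\le\bar\gamma_m/2$, while (b) on one side gives $E_{nm}\ge\frac14\min\{\bar\gamma_m,\Delta\}$.

### 4.1. Exact Reductions

**Corollary 1.** *Let $\Delta>0$.*

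*(a) Under Assumption 1, an exact $N$-variable reduction exists if and only if $N\ge nm^*$, where $m^*=\inf\{m\ge1:\gamma_m=0\}$.*

*(b) Without Assumption 1, suppose $\ell(\cdot,\alpha)-\ell(\cdot,\alpha')$ is nonconstant on every interval of positive length whenever $\alpha\ne\alpha'$. Then an exact $N$-variable reduction exists if and only if $N\ge n|\mathcal A|$.*

In case (b), (STB-D) cannot be shortened by even one variable, and a continuum of types forces some error. Other continua do admit exact reductions. For example, the capped waiting cost $\min\{t+\alpha,1\}$ on $[0,1]^2$ has $m^*=2$.

### 4.2. Smooth Costs

By Theorem 1(c), $E_N$ is not a fixed multiple of $\gamma_m$. For smooth costs, however, the factor of two disappears in the limit.

**Theorem 2.** *Let $\mathcal A$ be an interval of positive length, and let $\Delta>0$. Suppose $\ell\in C^2$ and $\rho=-\partial_t\partial_\alpha\ell\ge0$. Let*
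$$\mathcal L=\sup\int\sqrt{\rho(t(s),\alpha(s))\,t'(s)\,\alpha'(s)}\ ds,$$
*where the supremum is over piecewise linear paths in $\mathcal T\times\mathcal A$ that are nondecreasing in both coordinates. Then*
$$\lim_{N\to\infty}N^2E_N=\tfrac14n^2\mathcal L^2,$$
*and the programs of Proposition 1 attain this limit.*

The same path functional governs longest increasing subsequences of random points (Deuschel and Zeitouni 1995).

### 4.3. The Role of Single Crossing

Without Assumption 1, archetypes need not be within any constant factor of the best program of the same size.

**Example 1 (Blackout Periods).** Let there be four types whose costs are tent functions of height $1$ with disjoint supports. Any three archetypes have gap at least $1/2$, yet $E_{3n}=0$.

## 5. Linear, Kinked, and Multidimensional Costs

Parts (b) and (c) of the next result allow any compact type space and do not use Assumption 1. They cover populations that differ in both urgency and preferred time.

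**Proposition 3.** *Let $m=\lfloor N/n\rfloor\ge1$.*

*(a) Let $\ell=\alpha\psi(t)$, where $\mathcal A\subset\mathbb R_+$ is an interval of length $S>0$ and $\psi\ge0$ has a range of length $G>0$. If $SG/m^2\le\Delta$, then*
$$E_N=\frac{SG}{4m^2}.$$

*(b) If all difference quotients of all curves $\ell(\cdot,\alpha)$ lie in $[-b,h]$, with $b,h\ge0$, then*
$$E_N\le\frac{(b+h)T}{4m}.$$
*Equality holds if the curves include $b(\tau-t)^++h(t-\tau)^+$ for every $\tau\in\mathcal T$ and $(b+h)T/m\le\Delta$.*

*(c) If the difference quotients lie in $[-b,h]$ and each $\ell(t,\alpha)-\Lambda t^2/2$ is concave in $t$, with $\Lambda\ge0$, then*
$$E_N\le\frac{(b+h+\Lambda T)T}{4m^2}.$$

To compare (a) with pooling, fix any $m$ classes and apply (STB-D). Among $m+1$ equally spaced types, two share a class. Place a unit of either type at $y_1$, and a unit of that station's capacity at a maximizer of $\psi$. The pooled program cannot distinguish these two instances, whose welfare differs by at least $SG/m$. Its error is therefore at least $SG/(2m)=2mE_N$.

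The orders in Proposition 3 persist when the program is tailored to a known capacity.

**Proposition 4.** *Let $\mathcal A=\mathcal T$ and $\ell=\hat\ell(t-\alpha)$, with $\hat\ell\ge0$ convex and $\hat\ell(0)=0$. Fix every capacity at the constant rate $1/(nT)$. For $N\ge1$, put $K=\lceil2N/n\rceil$ and*
$$\omega=\min\Big\{\hat\ell\big(\tfrac{T}{8K}\big),\ \hat\ell\big(-\tfrac{T}{8K}\big),\ r,\ \min_{i\ne i'}\delta(y_i,y_{i'})\Big\}.$$
*Every $N$-variable convex reduction errs by at least $\omega/16$ on some instance with this capacity.*

This bound has order $n/N$ for $\hat\ell(s)=|s|$ and order $(n/N)^2$ for $\hat\ell(s)=s^2$.

## 6. Conclusion

The finite-type reduction extends to arbitrary type spaces once agents may choose among archetypes. For every single-crossing cost, and above the stated threshold, the resulting error is within a factor of two of the best possible at that size. It is exactly optimal for the families in Proposition 3(a) and (b), and asymptotically optimal for smooth single-crossing costs.

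Our results concern worst-case error and the number of variables, not running time. We do not determine $E_N$ cost by cost when single crossing fails or when temporal costs exceed the reward. Propositions 1 and 2 give bounds there, and Example 1 shows that a full answer needs more general programs.

---

# E-Companion

## EC.1. Standard Tools

Let $Z\subseteq\mathbb R^N$ be nonempty and convex. Functions on $Z$ are real-valued.

**Sandwich theorem.** If $f$ is convex, $g$ is concave, and $g\le f$ on $Z$, then some affine $H$ satisfies $g\le H\le f$ on $Z$. This follows from Fenchel duality (Rockafellar 1970, Theorem 31.1). By induction, finitely many convex functions whose sum is at least a constant $V$ have affine minorants whose sum equals $V$.

**Theorem of the alternative** (Rockafellar 1970, Theorem 21.1). If every convex combination of the convex functions $f_1,\dots,f_q$ is negative somewhere on $Z$, then all $f_k$ are negative at a common point.

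**Weak duality.** Call $\phi,p_i\ge0$ a *dual pair* if $\phi(x,\alpha)+p_i(t)\ge r-\delta(x,y_i)-\ell(t,\alpha)$ on the supports of the data. Integrating against any plan gives $W\le\int\phi\,d\mu+\sum_i\int p_i\,dc_i$.

## EC.2. Proof of Proposition 1

Let $R$ bound all $|g_j|$ and $|r-\delta-a_j|$. Clipping the entries of $\eta$ to $[-R,R]$ does not increase the objective, so a minimizer $\eta^*$ exists. Let $p_i$ and $\phi$ be the integrands at $\eta^*$. For every $j$,
$$\phi(x,\alpha)+p_i(t)\ge r-\delta(x,y_i)-a_j(\alpha)-g_j(t).$$
Hence $(\phi+\varepsilon,p)$ is a dual pair, and $W\le V+\varepsilon$.

Regard each positive part as a maximum that includes a null option of value zero. Consider measurable probability weights on the maximizing options. Denote the weights on non-null options by $\nu_{ij}(t)$ for capacity and $\theta_{ij}(x,\alpha)$ for demand.

The vectors $\big(\int\nu_{ij}\,dc_i-\int\theta_{ij}\,d\mu\big)_{ij}$ form a convex set, which is compact by weak-* compactness of the weights. By dominated convergence, its support function is the directional derivative of the objective at $\eta^*$. This derivative is nonnegative in every direction, so the set contains zero.

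Choose weights with $\int\nu_{ij}\,dc_i=\int\theta_{ij}\,d\mu=q_{ij}$, and set
$$\pi_i=\sum_{j:\,q_{ij}>0}\frac{(\theta_{ij}\mu)\otimes(\nu_{ij}c_i)}{q_{ij}}.$$
This plan is feasible, and it has a density if the data do. It uses all demand with $\phi>0$ and all capacity with $p_i>0$. Almost everywhere on its $(i,j)$ component,
$$r-\delta-\ell\ \ge\ r-\delta-a_j-g_j\ =\ \phi+p_i .$$
Its welfare is therefore at least $V$, so $V\le W$. A served agent has net utility at least $\phi\ge0$, and an unserved agent has $\phi=0$. Every alternative yields at most $\phi+\varepsilon$. $\square$

## EC.3. Proof of Proposition 2

Fix $0<\lambda<\min\{\lambda_K,\Delta/2\}$; if there is no such $\lambda$, the claim is trivial. Fix a reduction with $N<nK$ variables and finite error $e$. We show that $e\ge\lambda/2$.

**Step 1: Test instances.** Choose points and numbers satisfying (1), shifted so that $\min_kp_k=\lambda$. Each index $u=(i,k)$ labels the demand point $(y_i,\alpha_k)$ and the capacity point $(i,t_k)$. Let $v_{uw}$ be the value of matching demand $u$ to capacity $w$. Put $p_u=p_k$ and $\phi_u=v_{uu}-p_u$. Add a dummy index $0$ with $v_{u0}=v_{0w}=p_0=\phi_0=0$.

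The slacks $d_{uw}=\phi_u+p_w-v_{uw}$ satisfy $d_{uu}=0$ and
$$d_{uw}\ge\lambda\qquad(u\ne w).$$
Within a station, this is (1). Across stations, the slack is at least $\delta(y_i,y_{i'})\ge\Delta/2$. Also $d_{0w}=p_w\ge\lambda$. Finally, comparing with an index of least price in (1) gives $\ell(t_k,\alpha_k)+p_k\le\max\ell+\lambda$, so $d_{u0}=\phi_u\ge\Delta-\lambda\ge\lambda$.

For a probability vector $f=(f_{uw})$, let $I_f$ have demand $\sum_wf_{uw}$ at each $u\ne0$ and capacity $\sum_uf_{uw}$ at each $w\ne0$. The objective of the reduction on $I_f$ is
$$\sum_{u,w}f_{uw}\big(A_u(z)+B_w(z)\big).$$
Here $A_u$ is $F$ at demand point $u$, $B_w$ is $F_0+G_i$ at capacity point $w$, $A_0=0$, and $B_0=F_0$. All these functions are convex.

**Step 2: A linear dependence.** Concentrating $f$ on $(u,u)$ gives $A_u+B_u\ge v_{uu}-e$ on $Z$. By the sandwich theorem, there are affine $H_u$ with
$$B_u\ge H_u,\qquad A_u\ge v_{uu}-e-H_u. \tag{2}$$
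There are $nK+1\ge N+2$ indices, so the gradients of the $H_u$ are affinely dependent. Hence some $\beta\ne0$ with $\sum_u\beta_u=0$ makes $\sum_u\beta_u(H_u-p_u)$ constant. Changing the sign of $\beta$ if necessary, we take this constant to be nonnegative.

**Step 3: A hard instance.** Let $f\ge0$ minimize $\sum_{u\ne w}f_{uw}d_{uw}$ among flows on the arcs $u\ne w$ with net inflow $\beta_u$ at each $u$. This linear program is feasible and bounded, and $f\ne0$. Scale $\beta$ and $f$ so that $f$ has mass $1$.

By linear programming duality, there are numbers $\xi_u$ with $\xi_0=0$ and $\xi_w-\xi_u\le d_{uw}$, with equality where $f_{uw}>0$. Then $(\phi_u+\xi_u,\ p_w-\xi_w)$ is a dual pair; nonnegativity follows from the inequalities involving index $0$. It is tight on the support of $f$, so $W(I_f)\le\sum f_{uw}v_{uw}$.

On the other hand, $v_{uu}=v_{uw}+d_{uw}+p_u-p_w$. So (2) gives, for every $z$,
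$$\sum f_{uw}(A_u+B_w)\ \ge\ \sum f_{uw}(v_{uw}+d_{uw})-e+\sum_u\beta_u(H_u-p_u)\ \ge\ W(I_f)+\lambda-e.$$
Thus $e\ge V(I_f)-W(I_f)\ge\lambda-e$. $\square$

*Instances with densities.* Suppose the error is at most $e$ only for data with densities and positive capacity rates, relative to reference measures of full support. Replace each test point by a probability density within distance $\zeta$ of it, and average $F$ and $G_i$ accordingly. Add a background capacity rate $\zeta$, absorbing its term into $F_0$.

Plans transfer between the points and their densities in both directions, with a uniformly vanishing change in value. The background adds at most $rnT\zeta$ to welfare. The proof therefore applies with $e+o(1)$ in place of $e$, and we let $\zeta\to0$.

## EC.4. Proof of Theorem 1

If $P\preceq P'\preceq P''$, then $\kappa(P,P'')$ is a sum of four nonnegative cross differences, two of which are $\kappa(P,P')$ and $\kappa(P',P'')$. We call this *monotonicity of $\kappa$*.

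In a chain of $m+1$ points, two times lie within $T/m$ of each other. Monotonicity and uniform continuity therefore give $\gamma_m\to0$. If $|\mathcal A|\le m$, two of the points share a type, so $\gamma_m=0$.

Call $B\subseteq\mathcal T\times\mathcal A$ *order-convex* if $P\preceq P'\preceq P''$ and $P,P''\in B$ imply $P'\in B$.

**Lemma EC.1.** *Let $B$ be nonempty and order-convex, with $\kappa(P,P')\le\gamma$ for all $P\preceq P'$ in $B$. Then some archetype satisfies $a+g\le\ell+\gamma$ on $B$.*

*Proof.* We first show that, for points $(t_s,\alpha_s)\in B$, $s\in[k]$, and any permutation $\sigma$,
$$\sum_s\ell(t_s,\alpha_{\sigma(s)})\le\sum_s\ell(t_s,\alpha_s)+(k-1)\gamma. \tag{3}$$
Sort the $k$ times and the $k$ types, breaking ties once and for all. In any pairing, let $P$ hold the first time and $P'$ the last type. If these are different pairs, then $P\preceq P'$, and swapping their types raises the total cost by $\kappa(P,P')\ge0$. Set aside the pair that now holds the first time and the last type, and repeat.

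After at most $k-1$ swaps we reach the reverse-sorted pairing, whatever the starting pairing. So that pairing has the largest cost. If we start from the given points of $B$, each swap creates points between $P$ and $P'$, which remain in $B$. Each swap then costs at most $\gamma$. This proves (3).

We now adapt Rockafellar's construction of a potential (1970, Theorem 24.8). Define
$$a(\alpha)=\sup\sum_{s=1}^k\big[\ell(t_s,\alpha_{s+1})-\ell(t_s,\alpha_s)-\gamma\big],$$
over all $k\ge1$ and $(t_s,\alpha_s)\in B$, with $\alpha_{k+1}=\alpha$. By (3) for the cyclic shift, each sum is at most $\ell(t_k,\alpha)-\ell(t_k,\alpha_1)\le\max\ell$. So $a$ is finite, and it is continuous as a supremum of an equicontinuous family.

Appending $(t,\alpha)\in B$ to a sequence shows that
$$a(\alpha')\ge a(\alpha)+\ell(t,\alpha')-\ell(t,\alpha)-\gamma\qquad\text{for all }\alpha'.$$
Hence $g(t)=\max_{\alpha'}[\ell(t,\alpha')-a(\alpha')]$ completes the required archetype. $\square$

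### EC.4.1. Parts (a) and (b)

We use the layering argument of Mirsky (1971). Call a step $P\preceq P'$ *heavy* if $\kappa(P,P')>\gamma_m$. Let $\operatorname{ht}(P)$ be the largest number of steps in a chain of heavy steps ending at $P$. By the definition of $\gamma_m$, it takes values in $\{0,\dots,m-1\}$.

By monotonicity of $\kappa$, the function $\operatorname{ht}$ is nondecreasing, so its level sets are order-convex. It increases strictly along a heavy step, so no level set contains one. Applying Lemma EC.1 to each nonempty level set proves (a). Proposition 1 then gives the upper bound in (b).

For the lower bound, take a chain $P_k=(t_k,\alpha_k)$, $0\le k\le m$, whose steps all have $\kappa\ge\gamma$. The function $D_s(\alpha)=\ell(t_s,\alpha)-\ell(t_{s-1},\alpha)$ is nonincreasing in the type order, and $D_s(\alpha_{s-1})-D_s(\alpha_s)\ge\gamma$. Choose prices with
$$p_s-p_{s-1}=-\tfrac12\big[D_s(\alpha_{s-1})+D_s(\alpha_s)\big].$$
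The increments of $s\mapsto\ell(t_s,\alpha_k)+p_s$ are at most $-\gamma/2$ for $s\le k$ and at least $\gamma/2$ for $s>k$. Hence $\lambda_{m+1}\ge\gamma_m/2$, and Proposition 2 applies. $\square$

### EC.4.2. Part (c)

The constant $1/4$ is attained in Proposition 3(a), whose proof shows that $\gamma_m\ge SG/m^2$. For the constant $1/2$, we construct models with $n=1$, $\Delta=3$, $\gamma_2\le1$, and $E_2$ arbitrarily close to $1/2$.

**Step 1: The cost.** Fix an integer $J\ge10$. Let $\mathcal T=[0,J]$, $\mathcal A=[J+1]$, $L_s=J^{J+1-s}$, and $\chi(x)=\min\{1,(2x)^+\}$. Put
$$\ell(t,j)=\sum_{s=1}^{j-1}\big[L_s\,\chi(t-s+\tfrac12)+\chi(t-s-1)\big],\qquad r=\max\ell+3.$$
Each summand is nondecreasing in $t$, so Assumption 1 holds with types in decreasing order.

Consider a two-step chain with middle point $(t,j)$. The first cross difference involves only summands $s\ge j$ before time $t$, and it vanishes if $t\le j-\frac12$. The second involves only summands $s<j$ after time $t$, and it is at most $1$ if $t\ge j-\frac12$. Thus $\gamma_2\le1$.

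For $2\le j\le J-1$ and $k\in[J]$, direct evaluation gives
$$\ell(j,j)-\ell(j-1,j)\le1,\qquad \ell(j+1,j)-\ell(j,j)=1, \tag{4}$$
$$L_k\le\ell(k,J+1)-\ell(k-1,J+1)\le L_k+1. \tag{5}$$

**Step 2: Excess functions.** Take a two-variable reduction with error $e<1/2$, and fix $\varepsilon\in(2e,1)$. Add $e$ to $F_0$, so that $W\le V\le W+2e$. The empty instance gives $F_0\ge0$. Put
$$\eta_j(z)=r-F(z;y_1,j),\qquad B_k(z)=F_0(z)+G_1(z;k).$$
The $\eta_j$ are concave and the $B_k$ are convex.

Let $\langle j,k\rangle$ be the instance with one unit of type $j$ at $y_1$ and one unit of capacity at time $k$. The symbol $\emptyset$ means that the unit is absent. The *excess* of an instance is the objective minus $W$, a nonnegative convex function of $z$. The excesses of $\langle j,k\rangle$, $\langle\emptyset,k\rangle$, and $\langle j,\emptyset\rangle$ are, respectively,
$$B_k+\ell(k,j)-\eta_j,\qquad B_k,\qquad F_0+r-\eta_j.$$
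Since $\ell(0,J+1)=\ell(J,1)=0$, the sandwich theorem gives affine $H,H'$ with
$$\eta_{J+1}\le H\le B_0,\qquad \eta_1\le H'\le B_J .$$

**Step 3: Collinear near-optimizers.** For $k\in[J]$, let $\mathcal S_k$ consist of $\langle J+1,0\rangle$, $\langle1,J\rangle$, and all $\langle j,k\rangle$. For $0\le s\le r-\ell(k,J+1)$, the dual pair
$$\phi(j)=r-s-\ell(k,j),\qquad p(t)=s+\max_j[\ell(k,j)-\ell(t,j)]$$
is optimal for every instance in $\mathcal S_k$. At $s=0$ it is also optimal for $\langle\emptyset,J\rangle$, and at the largest $s$ for $\langle J+1,\emptyset\rangle$.

So $W$ is affine on mixtures from either enlarged family, and every convex combination of that family's excesses has infimum at most $2e<\varepsilon$. The theorem of the alternative gives points $z'$ and $z''$ at which all excesses in the first and second family, respectively, are below $\varepsilon$.

At $z'$ we have $H'\le B_J<1$. At $z''$ we have $\eta_{J+1}>r-1$, and hence
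$$H'\ge\eta_1\ge\eta_{J+1}-\ell(k,J+1)-\varepsilon>1.$$
Thus some $z_k$ on the segment $[z',z'']$ has $H'(z_k)=1$. By convexity, all excesses in $\mathcal S_k$ are below $\varepsilon$ at $z_k$. Since $H'$ is nonconstant, the points $z_1,\dots,z_J$ lie on one line in $\mathbb R^2$.

**Step 4: Concavity forces a drift.** Put $X_{jk}=\eta_j(z_k)-\ell(k,j)$. The excess bounds give $|X_{jk}-X_{j'k}|\le\varepsilon$ and $X_{1k}\in[0,1]$. Hence all $X_{jk}\in[-1,2]$, and $H(z_k)-\ell(k,J+1)\in[-1,3]$.

By (5), for $2\le k\le J$,
$$H(z_k)-H(z_{k-1})\in[L_k-4,\ L_k+5].$$
The points are therefore in order on their line, and each spacing is at most $2/J$ times the preceding one.

For $2\le j\le J-1$, (4) gives $\eta_j(z_j)-\eta_j(z_{j-1})\le4$. Concavity then gives $\eta_j(z_{j+1})-\eta_j(z_j)\le8/J$. Using (4) again,
$$X_{j+1,j+1}\le X_{j,j+1}+\varepsilon\le X_{jj}-1+\frac8J+\varepsilon.$$
Summing over $j$ yields $\varepsilon\ge1-\frac8J-\frac3{J-2}$. Letting $\varepsilon\downarrow2e$, we obtain
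$$E_2\ge\tfrac12\Big(1-\frac8J-\frac3{J-2}\Big),$$
which tends to $1/2$ as $J\to\infty$. $\square$

## EC.5. Proof of Corollary 1

Part (a) follows from Theorem 1 and Proposition 1. For $N<n$, use Proposition 2 with $K=1$.

In (b), sufficiency is the finite-type case of Proposition 1. For necessity, it suffices to show that $\lambda_K>0$ for every finite $K\le|\mathcal A|$. Fix $K$ distinct types.

For two different assignments of these types to times $t_1,\dots,t_K$, the difference in total cost is a sum of continuous one-variable functions. At least one of them is nowhere locally constant, so the zero set of the sum is closed and nowhere dense. Choose times outside all these zero sets, and relabel so that the identity is the unique cheapest assignment.

Every directed cycle then has positive length under the arc lengths $\ell(t_l,\alpha_k)-\ell(t_k,\alpha_k)$, $k\ne l$. This remains true after subtracting a small $\lambda>0$ from each arc. Shortest-path potentials now give numbers $p_k$ satisfying (1). $\square$

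## EC.6. Proof of Theorem 2

Write $Q=\mathcal T\times\mathcal A$, and call the integral in the theorem the *length* of a path. By Cauchy–Schwarz, $\mathcal L<\infty$. For $P\preceq P'$, $\kappa(P,P')$ is the integral of $\rho$ over the rectangle with these corners.

**Lower bound.** Let $0<L<\mathcal L$. Some path contains finitely many disjoint closed line segments, say $q$ of them, on which the integrand is positive and whose total length is at least $L$. From them, cut $m$ nonoverlapping pieces of length $L/(m+q)$.

By uniform continuity, the endpoints of each piece have $\kappa=(1+o(1))L^2/m^2$, uniformly as $m\to\infty$. Monotonicity of $\kappa$ lets us join the pieces into a chain. Thus $\liminf m^2\gamma_m\ge\mathcal L^2$, and Theorem 1(b) applies.

**Upper bound.** Fix $\zeta>0$. We first construct $u\in C^1(Q)$ with
$$u_t,u_\alpha\ge\zeta,\qquad 4u_tu_\alpha\ge\rho,\qquad R:=\max u-\min u\le\mathcal L+O(\zeta). \tag{6}$$
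Let $U(P)\in[0,\mathcal L]$ be the supremum of the lengths of paths ending at $P$. It is monotone, hence Lebesgue measurable. For $v\in\mathbb R^2_+$ and segments inside $Q$,
$$U(P+sv)-U(P)\ge\sqrt{v_1v_2}\int_0^s\sqrt{\rho(P+s'v)}\,ds'.$$

Convolve with a smooth probability kernel of radius $\zeta'$. On the rectangle $Q'$ of points at distance at least $2\zeta'$ from the boundary, the result $\tilde U$ satisfies $v\cdot\nabla\tilde U\ge\sqrt{v_1v_2}\,k$, where $k$ is the smoothed $\sqrt\rho$. Optimizing over $v$ shows that $\tilde U_t,\tilde U_\alpha\ge0$ and $2(\tilde U_t\tilde U_\alpha)^{1/2}\ge k$.

Compose $\tilde U$ with the increasing coordinatewise affine map from $Q$ onto $Q'$, and add $\zeta(t+\alpha)$. Since $\sqrt{(x+\zeta)(y+\zeta)}\ge\sqrt{xy}+\zeta$ for $x,y\ge0$, the result satisfies (6) when $\zeta'$ is small enough.

For a level $s$, define
$$e_s(P)=\int_Q\rho(P')\Big[\mathbf 1\{P'\preceq P,\ u(P')>s\}+\mathbf 1\{P'\succeq P,\ u(P')\le s\}\Big]dP'\ \ge0 .$$
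The function $\ell(P)+\int_Q\rho(P')\mathbf 1\{P'\preceq P\}\,dP'$ is separable. Also, for almost every $P'=(t',\alpha')$,
$$\mathbf 1\{P'\succeq P\}-\mathbf 1\{P'\preceq P\}=1-\mathbf 1\{t'\le t\}-\mathbf 1\{\alpha'\le\alpha\}.$$
Hence $\ell+e_s$ is continuous and separable, so it defines an archetype.

Suppose $|u(P)-s|\le w$. Up to a null set, only one indicator in $e_s(P)$ is active, and its support lies within distance $w/\zeta$ of $P$. By uniform continuity of $\nabla u$, that support lies in a right triangle with legs $(1+o(1))w/u_t(P)$ and $(1+o(1))w/u_\alpha(P)$. By (6), $e_s(P)\le(2+o(1))w^2$, uniformly as $w\to0$.

Divide the range of $u$ into $m$ equal intervals and take their midpoints as levels, so that $w=R/(2m)$. The gap is at most $(1+o(1))R^2/(2m^2)$. Apply Proposition 1, let $m\to\infty$, and then let $\zeta\to0$. $\square$

## EC.7. Verification of Example 1

The gap bound follows the antichain argument of Develin et al. (2005). Suppose three archetypes have gap below $1/2$. Let $t_\alpha$ be the peak of tent $\alpha$, and let
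$$S_\alpha=\{j:\ a_j(\alpha)+\min g_j<1/2\}.$$
For $\beta\ne\alpha$, some $j$ has $a_j(\beta)+g_j(t_\alpha)<1/2$, so $j\in S_\beta$. If also $j\in S_\alpha$, then
$$[a_j(\alpha)+g_j(t_\alpha)]+[a_j(\beta)+\min g_j]<1,$$
although the two brackets are at least $1$ and $0$. So the four sets $S_\alpha$ are pairwise incomparable subsets of $[3]$, which is impossible.

For the exact reduction, label the types by $\{+,-\}^2$. For $l\in[2]$ and a sign $\sigma$, let $g_{l\sigma}=\sum_{\alpha:\alpha_l=\sigma}\ell(\cdot,\alpha)$ and $a_{l\sigma}(\alpha)=\mathbf 1\{\alpha_l\ne\sigma\}$. These four archetypes have gap zero, because any two types differ in some coordinate.

Take a minimizer of (STA), with integrands $\phi,p_i$. Put $s_i(\alpha)=\min_t[\ell(t,\alpha)+p_i(t)]$ and $s_i=\min p_i$. At a minimizer of $p_i$, at most one tent is positive. So $s_i(\alpha)=s_i$ for all types except possibly one, $\alpha^*$, for which $s_i\le s_i(\alpha^*)\le s_i+1$.

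Reset $\eta_{i,l\sigma}$ to $s_i(\alpha^*)$ if $\sigma=\alpha^*_l$, and to $s_i$ otherwise. The new price is at most $\max\{s_i,\ s_i(\alpha^*)-\ell(t,\alpha^*)\}\le p_i(t)$. The new demand integrand is $\big(\max_i[r-\delta(x,y_i)-s_i(\alpha)]\big)^+\le\phi$. So the new point is also optimal.

It satisfies $\eta_{i,1+}+\eta_{i,1-}=\eta_{i,2+}+\eta_{i,2-}$ for every $i$. Restricting (STA) to this $3n$-dimensional subspace therefore gives an exact reduction. $\square$

## EC.8. Proof of Proposition 3

(a) Put $X=(\psi(t)-\min\psi)/G$ and $Y=(\max\mathcal A-\alpha)/S$, both ranging over $[0,1]$. For every $s$, the function $\ell+\frac{SG}2(X+Y-s)^2$ is separable and so defines an archetype. The choices $s=(2j-1)/m$, $j\in[m]$, give gap at most $SG/(2m^2)$. The chain $X=Y=k/m$ gives $\gamma_m\ge SG/m^2$. Apply Proposition 1 and Theorem 1(b).

(b) Split $\mathcal T$ into $m$ equal closed intervals $\mathcal T_j$, and put
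$$a_j(\alpha)=\max_{t\in\mathcal T_j}\big[\ell(t,\alpha)-\tfrac{h-b}2t\big],\qquad g_j(t)=\max_\alpha[\ell(t,\alpha)-a_j(\alpha)].$$
On $\mathcal T_j$ we have $g_j(t)\le\frac{h-b}2t$, and the first bracket is $\frac{b+h}2$-Lipschitz in $t$. The gap is therefore at most $(b+h)T/(2m)$.

For equality, take $m+1$ equally spaced times $t_k$ spanning $\mathcal T$, the types with $\tau=t_k$, and $p_k=-\frac{h-b}2t_k$. Then (1) holds with $\lambda=(b+h)T/(2m)$, and Proposition 2 applies.

(c) Translate so that $\mathcal T=[0,T]$. The concave function $\tilde\ell=\ell-\Lambda t^2/2$ has slopes in $\Sigma=[-b-\Lambda T,h]$. Hence
$$\tilde\ell(t,\alpha)=\min_{s\in\Sigma}[st+k(s,\alpha)],\qquad k(s,\alpha)=\max_t[\tilde\ell(t,\alpha)-st].$$
The construction in (a) gives archetypes $(a_j^0,g_j^0)$ for the cost $st$ on $\mathcal T\times\Sigma$, with gap at most $(b+h+\Lambda T)T/(2m^2)$. Then
$$a_j(\alpha)=\min_{s\in\Sigma}[a^0_j(s)+k(s,\alpha)],\qquad g_j(t)=g^0_j(t)+\Lambda t^2/2$$
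are archetypes for $\ell$ with no larger gap. $\square$

## EC.9. Proof of Proposition 4

Divide each station's horizon into $K$ equal windows, and each window into two halves. For a window $u$ at station $i$, let $\nu_u^\pm$ be demand at $y_i$ whose measure of preferred times equals the capacity measure of the corresponding half. For $\beta\in[-1,1]^{nK}$, put
$$\mu_\beta=\sum_u\big[(1+\beta_u)\nu_u^++(1-\beta_u)\nu_u^-\big].$$
Each $\mu_\beta$ has mass $1$, and $W(\mu_0)=r$. We may assume that $V(\mu_0)$ is finite.

The objective has the form $\Phi_0+\sum_u[(1+\beta_u)\Phi_u^++(1-\beta_u)\Phi_u^-]$, where all the $\Phi$ are convex. The sandwich theorem gives affine minorants $H_0,H_u^\pm$ with sum $V(\mu_0)$. Hence
$$V(\mu_\beta)\ge V(\mu_0)+\inf_z\sum_u\beta_u(H_u^+-H_u^-)(z).$$
The vectors $\beta$ for which the last sum is constant in $z$ form a subspace of codimension at most $N$. A vertex of its intersection with the cube has at least $nK-N\ge nK/2$ coordinates equal to $\pm1$. Choose such a vertex, with its sign chosen so that the constant is nonnegative. Then $V(\mu_\beta)\ge V(\mu_0)$.

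Under $\mu_\beta$, at least $nK/2$ half-windows carry no local demand. Their central halves have total capacity at least $1/8$. Any match using that capacity comes from another station's location or deviates in time by at least $T/(8K)$, so it is worth at most $r-\omega$.

Thus $\phi=0$, with price $r-\omega$ on that capacity and $r$ elsewhere, is a dual pair. It gives $W(\mu_\beta)\le W(\mu_0)-\omega/8$. One of the two instances therefore has error at least $\omega/16$. $\square$
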